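\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Brown--Colbourn Conjecture Holds for Almost All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Brown--Colbourn conjecture, although false in general, holds for almost all graphs at every average degree from $C\log^2n$ upward: with high probability, every root other than $1$ of the all-terminal reliability polynomial of $G(n,p)$ lies in the open unit disk. For fixed $p$ we also determine the real roots, answering questions of Omar. Besides $1$ there is exactly one when the corank is odd, and none when it is even. The proof writes the reliability polynomial as a Schur--Szeg\H{o} composition of a deterministic polynomial and a random one, and shows that each is zero-free on a polydisk.
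\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with $n$ vertices and $m$ edges, each of which fails independently with probability $q$. The probability that the surviving edges connect all vertices is the \emph{all-terminal reliability polynomial}
\[
\Rel(G;q)=\sum_{H}(1-q)^{|H|}q^{m-|H|},
\]
where $H$ runs over the edge sets of connected spanning subgraphs. If $G$ is connected, then $1$ is a root of multiplicity $n-1$. We call the other roots \emph{nontrivial}. Their number is the \emph{corank} $m-n+1$.

Motivated by inequalities for the coefficients, Brown and Colbourn \cite{BC} conjectured in 1992 that all reliability roots lie in the disk $|q|\le1$. Wagner \cite{Wagner} proved this for series-parallel graphs, but Royle and Sokal \cite{RS} found counterexamples. Brown and Mol \cite{BMol} found roots of larger modulus, and Bencs, Piombi and Regts \cite{BPR} showed that roots leave the disk in essentially every direction. Inside the disk the closure of the roots is known. Omar \cite{Omar} and Buys \cite{Buys} independently proved that the real roots of simple graphs are dense in $[-1,0]$, and Buys proved that their complex roots are dense in the disk.

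These counterexamples and density theorems all come from edge substitution, and so concern very special graphs. Much less is known about a typical graph. Brown and McMullin \cite{BMc} proved that almost every graph has at least one nonreal reliability root. Omar \cite[Section 4]{Omar} asked how many real roots a typical graph has, how often $1$ is the only one, and how quickly real roots can approach $-1$. Behind these questions is a more basic one: is the failure of the Brown--Colbourn conjecture the rule or the exception? Our main theorem shows that it is the exception.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $C\log^2n/n\le p\le1$, then with probability $1-O(n^{-4})$ the random graph $G(n,p)$ is connected and all its nontrivial reliability roots satisfy
\[
1-\frac{8\log n}{np}<|q|<1.
\]
\end{theorem}

The substance of the theorem is the upper bound. The case $p=1/2$ is the statement in the title, and the range of $p$ reaches to within a factor $O(\log n)$ of the connectivity threshold. If $p=m/\binom n2$, then $G(n,p)$ has exactly $m$ edges with probability $\Omega(1/n)$. So for every $m\ge Cn\log^2n$, the conjecture holds for all but a fraction $O(n^{-3})$ of the graphs with $m$ edges on $n$ labeled vertices. Our second theorem describes the real roots.

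\begin{theorem}\label{thm:real}
Fix $p\in(0,1)$. With probability tending to $1$, the following holds for $G(n,p)$. If the corank is even, there is no nontrivial real reliability root. If it is odd, there is exactly one, it is simple, and it equals
\[
-1+(2+o(1))\frac{\log n}{np}.
\]
In particular, the probability that $1$ is the only real root tends to $1/2$.
\end{theorem}

We expand the reliability polynomial in centered edge variables, as Janson \cite{Janson94} did for the number of spanning trees. This separates a deterministic polynomial from a random one. The deterministic polynomial is treated by a coalescing saddle analysis, of the kind that Flajolet, Salvy and Schaeffer \cite{FSS} applied to connected graphs. When $p$ does not tend to $0$ we also use the recent proof by Xie and Zhang \cite{XZ} of Sokal's conjecture on the zeros of the deformed exponential. The random polynomial is treated by a moment method. Second moments have been used to control zeros of random permanents \cite{EM,KL}. To reach sparse graphs we instead take the second moment of a product of $O(\log n)$ rotated copies of the polynomial, as in Graeffe's root-squaring method.

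Section~\ref{sec:prelim} introduces the two polynomials and the lemma that combines them. Section~\ref{sec:main} contains the proofs of both theorems, and Section~\ref{sec:future} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We work in the variable $y=1/q$. For a loopless multigraph $G$ on $[n]$ let
\[
C_G(y)=\sum_H(y-1)^{|H|}=y^m\Rel(G;1/y),\qquad T_G(y)=\frac{C_G(y)}{(y-1)^{n-1}}.
\]
For connected $G$, the polynomial $T_G(y)$ is the Tutte polynomial at $(1,y)$. It has degree $m-n+1$, nonnegative coefficients and a positive constant term, and its zeros are the reciprocals of the nontrivial roots. For disconnected $G$ it vanishes identically.

For a partition $\pi$ of $[n]$ with $|\pi|$ blocks, let $e(\pi)$ be the number of pairs that lie inside a block, and let $e_G(\pi)$ be the number of edges of $G$ that do. M\"obius inversion on the partition lattice gives
\begin{equation}\label{eq:mobius}
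C_G(y)=\sum_\pi\mu(\pi)y^{e_G(\pi)},\qquad \mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!.
\end{equation}
A $j$-element set has at most $2^jj!$ ordered partitions, so
\begin{equation}\label{eq:count}
\sum\{|\mu(\pi)|:\text{the largest block of $\pi$ has size } n-j\}\le(2n)^j.
\end{equation}

The \emph{type} of a partition $\sigma$ is $k=(k_2,\dots,k_n)$, where $k_a$ is the number of blocks of size $a$. Put $|k|=\sum k_a$, $\|k\|=\sum ak_a$ and $k!=\prod k_a!$. Let $K_\sigma$ be the loopless multigraph obtained from $K_n$ by contracting each block of $\sigma$. The polynomial $T_{K_\sigma}$ depends only on $n$ and $k$, and we denote it by $T_k$.

\begin{definition}
The \emph{mean-field polynomial}, in the variables $t=(t_2,\dots,t_n)$, is
\[
W(t;b)=\sum_{\|k\|\le n}\frac{T_k(b)}{k!\,(n-\|k\|)!}\,t^k.
\]
\end{definition}

From now on $G=G(n,p)$, and $\chi_e$ is the indicator that the pair $e$ is an edge. We write
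\[
d=np,\qquad b=1-p+py,\qquad\text{so that}\qquad y^{\chi_e}=b+(y-1)(\chi_e-p).
\]

\begin{definition}
For $B\subseteq[n]$ of size $a$ let
\[
w(B)=d^{1-a}\sum_H(y-1)^{|H|-a+1}\,b^{\binom a2-|H|}\prod_{e\in H}(\chi_e-p),
\]
where $H$ runs over all connected graphs on $B$. Put $w(\sigma)=\prod_{B\in\sigma}w(B)$. The \emph{fluctuation polynomial}, in the variables $z=(z_2,\dots,z_n)$, is
\[
\Xi_N(z;y)=\sum_\sigma w(\sigma)z^{\operatorname{type}(\sigma)},
\]
where $\sigma$ runs over the partitions of $[n]$ whose blocks have size at most $N$.
\end{definition}

The products $\prod_{e\in H}(\chi_e-p)$ are orthogonal in $L^2$, and hence so are the $w(\sigma)$. Let $\Pi_N$ be the orthogonal projection onto the span of the products for which every component of $H$ has at most $N$ vertices. Thus $\Pi_n$ is the identity. For polynomials $f=\sum f_kz^k$ and $g=\sum g_kt^k$ supported on $\|k\|\le n$, define
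\[
\langle f,g\rangle=\sum_kf_kg_k\,k!\,(n-\|k\|)!\,n^{\|k\|-|k|}.
\]

\begin{proposition}\label{prop:decomp}
For every partition $\pi$,
\begin{equation}\label{eq:expand}
y^{e_G(\pi)}=\sum_{\sigma\le\pi}b^{e(\pi)-e(\sigma)}\,(d(y-1))^{n-|\sigma|}\,w(\sigma),
\end{equation}
where $\sigma$ runs over the refinements of $\pi$. Consequently $\Pi_NT_G(y)=p^{n-1}\langle\Xi_N(\cdot\,;y),W(\cdot\,;b)\rangle$.
\end{proposition}

\begin{proof}
Expand the product of $b+(y-1)(\chi_e-p)$ over the pairs inside blocks of $\pi$, and group the chosen pairs by the partition $\sigma$ into their components. This gives \eqref{eq:expand}. By \eqref{eq:mobius} applied to $K_\sigma$,
\[
\sum_{\pi\ge\sigma}\mu(\pi)b^{e(\pi)-e(\sigma)}=(b-1)^{|\sigma|-1}T_{K_\sigma}(b).
\]
Since $b-1=p(y-1)$, we obtain $T_G(y)=p^{n-1}\sum_\sigma n^{n-|\sigma|}T_{K_\sigma}(b)w(\sigma)$. Now apply $\Pi_N$ and note that $n-|\sigma|=\|k\|-|k|$ for $\sigma$ of type $k$.
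\end{proof}

We use three results from the literature. Let $0<\alpha_1<\alpha_2<\cdots$ be the zeros of $\Ai(-2^{1/3}\lambda)$, where $\Ai$ is the Airy function, and put $\psi(\tau)=\sum_je^{-\alpha_j\tau}$. We have $2^{1/3}\alpha_1<2.34$.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item (Xie and Zhang \cite[Theorem 1.1]{XZ}.) If $0<|b|\le1$ and $b\ne1$, then the zeros of $F(x,b)=\sum_{j\ge0}b^{\binom j2}x^j/j!$ form an infinite sequence of simple zeros with strictly increasing moduli.
\item (Darling and Louchard; see \cite{Janson07}.) The area $\mathcal A$ under a standard Brownian excursion satisfies $\E\mathcal A=\sqrt{\pi/8}$, $\E\mathcal A^2=5/12$, and $\E\exp(-\tau^{3/2}\mathcal A)=\sqrt{2\pi}\,\tau^{3/2}\psi(\tau)$ for $\tau>0$.
\item (Schur--Szeg\H{o} composition; see \cite{BB,Hinkkanen}.) Let $\sum f_kx^k$ and $\sum g_kx^k$ have degree at most $n$ in each variable. If they are zero-free on the polydisks $|x_a|<r_a$ and $|x_a|<r_a'$ respectively, then $\sum f_kg_kx^k/\prod_a\binom n{k_a}$ is zero-free on $|x_a|<r_ar_a'$.
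\end{enumerate}
\end{proposition}

Part (3) is Hinkkanen's theorem for multiaffine polynomials, applied after polarizing with the Grace--Walsh--Szeg\H{o} theorem. We draw one consequence from each of (2) and (3).

\begin{lemma}\label{lem:airy}
If $\tau\ne0$ and $|\arg\tau|\le\pi/3$, then $\psi(\tau)\ne0$.
\end{lemma}

\begin{proof}
The identity in Proposition~\ref{prop:known}(2) extends to the closed sector, where $\Re\tau^{3/2}\ge0$. If $|\tau|\le2^{1/3}$, then $|1-\E\exp(-\tau^{3/2}\mathcal A)|\le\sqrt2\,\E\mathcal A<1$ and we are done. Otherwise $\Re\tau\ge\tau_0:=2^{-2/3}$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\psi(\tau_0)\le\sqrt{2/\pi}\,\bigl(1-\tfrac12\E\mathcal A+\tfrac18\E\mathcal A^2\bigr)<0.6<2e^{-1.17}<2e^{-\alpha_1\tau_0}.
\]
Hence $\sum_{j\ge2}e^{-(\alpha_j-\alpha_1)\Re\tau}<1$, and the first term of $\psi(\tau)$ outweighs the others.
\end{proof}

\begin{lemma}\label{lem:pair}
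Let $n\ge2$, and let $f$ and $g$ be supported on $\|k\|\le n$. Suppose that $f$ is zero-free on $|z_a|<(16/\delta)^a$ and $g$ is zero-free on $|t_a|<\delta^a$. Then
\[
2^{-n}\le\frac{|\langle f,g\rangle|}{n!\,|f(0)g(0)|}\le2^n.
\]
\end{lemma}

\begin{proof}
The polynomial $\Lambda(x)=\sum_j\binom nj^2j!\,(x/n)^j$ is the matching generating polynomial of $K_{n,n}$ at $x/n$, so it is zero-free for $|x|<1/4$ by the Heilmann--Lieb theorem \cite{HL}. Compose $f$ with $g$, and then with $\prod_a\Lambda(x_a)$. This shows that $\sum_kf_kg_kk!\,n^{-|k|}x^k$ is zero-free on $|x_a|<16^a/4$. Substituting $x_a=\zeta^a$ gives a polynomial of degree at most $n$ that is zero-free for $|\zeta|<8$.

For $|\zeta|<1/4$, the polynomial $\sum_{j\le n}(n\zeta)^j/j!$ differs from $e^{n\zeta}$ by at most $(e/4)^n<e^{-n/4}$, so it does not vanish. Composing with it shows that
\[
\Psi(\zeta)=\sum_kf_kg_k\,k!\,(n-\|k\|)!\,n^{\|k\|-|k|}\zeta^{\|k\|}
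\]
is zero-free for $|\zeta|<2$. So $\Psi(1)/\Psi(0)$ is a product of at most $n$ numbers of modulus between $1/2$ and $3/2$.
\end{proof}

\section{Main Results}\label{sec:main}

By Lemma~\ref{lem:pair}, we need the mean-field polynomial to be zero-free on some fixed polydisk, and the fluctuation polynomial to be zero-free on an arbitrarily large one.

\begin{proposition}\label{prop:mean}
There are $\delta\in(0,1)$ and $n_0$ such that $W(t;b)\ne0$ whenever $n\ge n_0$, $|b|\le1$, and $|t_a|<\delta^a$ for all $a$. Moreover, $\log|W(0;b)|=O(n)$ uniformly on compact subsets of $|b|<1$.
\end{proposition}

\begin{proposition}\label{prop:fluct}
For every $r\ge1$ there is a constant $C$ with the following property. Suppose that $d\ge C\log^2n$, $1\le\rho\le1+O(\log n/n)$ and $n/4\le N\le n$, and that $\gamma:=1-p+p\rho^2$ satisfies $\gamma^{N/2}\le d^{3/4}$. Then with probability $1-O(n^{-4})$, the polynomial $\Xi_N$ is zero-free on
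\[
D(r)=\{(z,y):|y|\le\rho\text{ and }|z_a|\le r^{a-1}\text{ for all }a\}.
\]
\end{proposition}

The case $n=3$ illustrates how the two statements fit together. Write $w_2=\sum_e(\chi_e-p)/d$ and $w_3=w([3])$. Then
\begin{gather*}
W=\tfrac16(2+b)+(1+b)t_2+t_3,\qquad \Xi_3=1+w_2z_2+w_3z_3,\\
T_G(y)=p^2\bigl((2+b)+3(1+b)w_2+9w_3\bigr).
\end{gather*}
The first term is the expectation of $T_G(y)$. For large $n$ the remaining terms need not be small in comparison, and we make no attempt to bound them by the first. We only use that $W$ does not depend on the graph, and that $\Xi_n$ is a sum of products of centered weights which are independent on disjoint blocks.

\begin{proof}[Proof of Proposition~\ref{prop:fluct}]
Let
\[
\ell=\lceil8\log n\rceil,\qquad A=\left\lceil\frac{n}{\log^2n\,\sqrt{\log\log n}}\right\rceil,\qquad R=12r.
\]
We take $C$ so large that $d\ge320\ell^2R^2$, and assume that $n$ is large. We first show that mixed moments of $\Xi_A$ do not vanish. We then deduce that $\Xi_A$ itself does not vanish, and finally we restore the blocks larger than $A$.

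\smallskip
\emph{Step 1: if $L\le2\ell$ and $(z^{(i)},y_i)\in D(R)$ for $1\le i\le L$, then $\E\prod_i\Xi_A(z^{(i)};y_i)\ne0$.}

We use a tree expansion in the manner of Penrose \cite{Penrose}. Fix a linear order on the pairs. Say that a forest $F$ \emph{spans} a pair $e$ if the ends of $e$ are joined by a path of edges of $F$ that all precede $e$. The graphs whose greedy spanning forest is $F$ are obtained from $F$ by adding any set of pairs that it spans. Summing over these sets gives
\begin{equation}\label{eq:forest}
\Xi_A(z;y)=\sum_Fz^{\operatorname{type}(F)}d^{-|F|}\,b^{\nu(F)}\prod_{e\in F}(\chi_e-p)\prod_{F\text{ spans }e}y^{\chi_e}.
\end{equation}
Here $F$ runs over the forests on $[n]$ with components of size at most $A$, and $\nu(F)$ counts the pairs inside components that are neither in $F$ nor spanned by it.

Expand the product as a sum over tuples $(F_1,\dots,F_L)$. The expectation of each term factors over the components of $\bigcup F_i$. So the moment equals $Q([n])$, where
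\[
Q(S)=\sum_{\text{partitions $\sigma$ of }S}\ \prod_{U\in\sigma}\phi(U)
\]
and $\phi(U)$ is the total contribution of the tuples of forests on $U$ with connected union. Singletons have $\phi(U)=1$.

Fix $U$ of size $j\ge2$. For a tuple on $U$ let $S_e=\{i:e\in F_i\}$. There are at most $LAj/2$ choices of $(i,e)$ with $e$ inside a component of $F_i$. Each factor $b$ or $y^{\chi_e}$ has modulus at most $\rho$, and $\E|\chi_e-p|^h\le2p$ for $h\ge1$. Hence the contribution of the tuple has modulus at most
\begin{equation}\label{eq:tuple}
\rho^{LAj/2}\prod_{e:\,S_e\ne\emptyset}2p\,(R/d)^{|S_e|}.
\end{equation}
The contribution is zero if some $e$ has $|S_e|=1$ and is spanned by no $F_i$. An edge of the greedy spanning tree $F_0$ of $\bigcup F_i$ is spanned by no $F_i$. So in a nonzero term, every edge of $F_0$ has $|S_e|\ge2$.

Fix $F_0$ and choose the sets $S_e$ in order, giving each choice its factor in the product in \eqref{eq:tuple} as a weight. The choices with $|S_e|\ge2$ have total weight at most $\alpha=2p(LR/d)^2$, and those with $|S_e|=1$ have total weight $\beta=2LR/n$. Whether $e$ is spanned by some $F_i$ is determined by the earlier choices. The total weight available at $e$ is therefore at most $\alpha$ if $e\in F_0$, at most $(1+\alpha)(1+\beta)$ if $e$ is spanned, and at most $1+\alpha$ otherwise. If we divide each weight by this bound, the products sum to at most $1$. In any tuple, at most $LAj/2$ pairs are spanned. Summing over the $j^{j-2}$ trees $F_0$ gives
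\[
|\phi(U)|\le j^{j-2}\alpha^{j-1}(1+\alpha)^{j^2/2}\bigl(\rho(1+\beta)\bigr)^{LAj/2}\le j^{j-2}(2\alpha)^{j-1},
\]
because $n\alpha\le1/40$ and $LA(\beta+\log\rho)=o(1)$. Thus for each vertex $v$,
\[
\sum_{U\ni v,\ |U|\ge2}2^{|U|-1}|\phi(U)|\le\sum_{j\ge2}(4en\alpha)^{j-1}\le\frac12.
\]
This is a condition of Gruber--Kunz type \cite{GK}. For $v\in S$ we have $Q(S)=\sum_{v\in U\subseteq S}\phi(U)Q(S\setminus U)$, and induction on $|S|$ gives $|Q(S)|\ge\frac12|Q(S\setminus\{v\})|>0$.

\smallskip
\emph{Step 2: $\Xi_A$ is zero-free on $D(2r)$ with probability $1-O(n^{-4})$.}

Let $f(z,y)$ be a random polynomial of degree less than $n^3$ in $y$. Apply the Cauchy--Schwarz inequality to its coefficients, and then Parseval's identity. Since $\prod_{i\ge1}(1-4^{-i})^{-1}<2$, we get
\begin{equation}\label{eq:sup}
\E\sup_{D(2r)}|f|^2\le2n^3\sup_{D(4r)}\E|f|^2.
\end{equation}
Write $\zeta\cdot z=(\zeta^{a-1}z_a)_a$, and define
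\[
P(z,y)=\prod_{j=1}^{\ell}\Xi_A(e^{2\pi ij/\ell}\cdot z;y).
\]
Then $P(\zeta\cdot z,y)$ is a polynomial in $\zeta^\ell$ with constant term $1$. Fix $(z,y)\in D(4r)$, and let $M(\zeta)$ be either $\E P(\zeta\cdot z,y)$ or $\E[P(\zeta\cdot z,y)P(\zeta\cdot\bar z,\bar y)]$. This polynomial has degree at most $2\ell n$, and by Step 1 it has no zeros in $|\zeta|\le3$. So the coefficient of $\zeta^j$ in $\log M$ has modulus at most $2\ell n3^{-j}/j$. That coefficient vanishes for $j<\ell$, whence
\[
|\log M(1)|\le3n\cdot3^{-\ell}=O(n^{-7}).
\]
The two values of $M(1)$ are $\E P$ and $\E|P|^2$, so $\E|P-1|^2=O(n^{-7})$ on $D(4r)$. By \eqref{eq:sup} and Markov's inequality, with probability $1-O(n^{-4})$ we have $|P-1|<1$ throughout $D(2r)$. On this event the factor $\Xi_A(z;y)$ of $P$ does not vanish there.

\smallskip
\emph{Step 3: large blocks.} Compute $\E|w(B)|^2$ by orthogonality, and group the graphs $H$ by their greedy spanning tree. Since $|b|^2+p(1-p)|y-1|^2=1-p+p|y|^2\le\gamma$, we obtain
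\[
\E|w(B)|^2\le a^{a-2}(p/d^2)^{a-1}\gamma^{\binom a2},\qquad a=|B|.
\]
Hence on $D(4r)$,
\[
\sum_{|B|=a}\E|z_aw(B)|^2\le en\bigl(16er^2\gamma^{a/2}/d\bigr)^{a-1}.
\]
As $\gamma^{A}\to1$, these bounds sum to $O(n/\log^2n)$ over $2\le a\le A$. They sum to at most $nd^{-A/5}$ over $A<a\le N$. By orthogonality of the $w(\sigma)$ and independence of disjoint blocks,
\[
\E|\Xi_A|^2\le e^{O(n/\log^2n)},\qquad\E|\Xi_N-\Xi_A|^2\le d^{-A/5}e^{O(n/\log^2n)}.
\]
Note that $A\log d$ is of larger order than $n/\log^2n$. By \eqref{eq:sup}, there is $h=O(n/\log^2n)$ such that, with probability $1-O(n^{-4})$, we have $|\Xi_A|\le e^h$ and $|\Xi_N-\Xi_A|<e^{-2h}$ on $D(2r)$.

Suppose that this event and the event of Step 2 both hold, and let $(z,y)\in D(r)$. The function $h-\log|\Xi_A(\zeta\cdot z;y)|$ is nonnegative and harmonic for $|\zeta|<2$, and it equals $h$ at $0$. Harnack's inequality gives $|\Xi_A(z;y)|\ge e^{-2h}$. Therefore $\Xi_N(z;y)\ne0$.
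\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
The coefficient of $t_n$ in $W$ is $1$, so by Hurwitz's theorem it suffices to treat $|b|<1$. If the first assertion fails, there is a sequence of zeros of $W$ with $n\to\infty$, $\delta\to0$, $|t_a|<\delta^a$ and $b\to b_*$. All limits below are taken along this sequence, and we pass to subsequences freely.

Put $t_1=1$ and define the entire function
\[
Z(\xi)=\sum_{k_1,\dots,k_n\ge0}b^{\frac12\left((\sum ak_a)^2-\sum a^2k_a\right)}\prod_{a=1}^n\frac1{k_a!}\left(\frac{t_a\xi^a}{b-1}\right)^{k_a}.
\]
The exponent of $b$ is the number of edges of $K_\sigma$ when $\sigma$ has $k_a$ blocks of size $a$ for each $a$. The exponential formula and termwise differentiation give
\begin{equation}\label{eq:Z}
[\xi^n]\log Z=\frac{W(t;b)}{b-1},\qquad \xi Z'(\xi)=\frac1{b-1}\sum_aat_a\xi^aZ(b^a\xi).
\end{equation}

Suppose first that $b_*\ne1$. Then $Z(\xi)\to F(\xi/(b_*-1),b_*)$ locally uniformly. By Proposition~\ref{prop:known}(1), or because $F(x,0)=1+x$, some circle $|\xi|=R$ avoids the zeros of the limit and encloses exactly one, which is simple. The same is eventually true of $Z$, whose enclosed zero $\xi_1$ converges to that of the limit. The residue theorem gives
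\[
n[\xi^n]\log Z=-\xi_1^{-n}+O(R^{-n})=-(1+o(1))\xi_1^{-n},
\]
a contradiction. With $t=0$, this formula also proves the second assertion.

It remains to treat $b_*=1$. Write $b=e^{-s}$ with $\Re s>0$ and $s\to0$. By conjugation we may assume that $\beta:=\arg s\in[0,\pi/2)$, and we may assume that $\beta$ converges. Powers of $s$ are principal. Put
\[
u(\xi)=-s\,\xi Z'(\xi)/Z(\xi).
\]
We show in four steps that $[\xi^n]u\ne0$, which by \eqref{eq:Z} is the required contradiction.

\smallskip
\emph{Step 1: a saddle point estimate.} Let $a_0=\lceil|s|^{-1}(\log(1/\delta))^{-1/2}\rceil$. Then $a_0s\to0$, while $\delta^{a_0}=O(e^{-M/|s|})$ for every fixed $M$. The series for $Z$ shows that, for $|\xi|\le1$, we have $|Z|\le e^{O(1/|s|)}$, and that setting $t_a=0$ for $a>a_0$ changes $Z$ by $O(e^{-M/|s|})$. Define
\[
V(v)=\frac s{1-b}\sum_{a\le a_0}t_ae^{sa^2/2+av}.
\]
Then $V(v)-e^v\to0$ uniformly for $\Re v\le2$.

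Consider contours that come from infinity in direction $(\beta-\pi)/3$ and leave in direction $(\beta+\pi)/3$. On them $e^{-\zeta}$ is bounded, and $\int e^{\zeta^2/2s-j\zeta}\,d\zeta=i\sqrt{2\pi s}\,e^{-sj^2/2}$. Termwise integration gives, for $\Re X\le0$,
\[
Z(e^X)=\frac1{i\sqrt{2\pi s}}\int\exp\left(\frac{\zeta^2/2-V(X-\zeta)}s\right)d\zeta+O(e^{-M/|s|}).
\]
For $v$ near $0$ put $X(v)=v-V'(v)$ and $S(v)=\frac12V'(v)^2-V(v)$, and define $J(v)$ by
\begin{equation}\label{eq:J}
Z(e^{X(v)})=\frac{s^{1/3}}{i\sqrt{2\pi s}}\,e^{S(v)/s}J(v).
\end{equation}
The integrand has a saddle at $-V'(v)$. Translating it to the origin gives
\[
J(v)=\int\exp\bigl(g_v(s^{1/3}\omega)/s\bigr)\,d\omega+O(e^{-1/|s|}),
\]
where
\[
g_v(\zeta)=\tfrac12\zeta^2-V'(v)\zeta+V(v)-V(v-\zeta)=\tfrac12(1-V''(v))\zeta^2+\tfrac16V'''(v)\zeta^3+O(\zeta^4).
\]
Let $\kappa=(1-V''(v))s^{-1/3}$. We compare $J$ with
\[
I(\kappa)=\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}e^{\kappa\omega^2/2+\omega^3/6}\,d\omega=2^{4/3}\pi i\,e^{\kappa^3/3}\Ai(2^{-2/3}\kappa^2).
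\]
The zeros of $\Ai$ are negative, so its standard asymptotics give $|I(\kappa)|\asymp(1+|\kappa|)^{-1/2}$ for $|\arg\kappa|\le11\pi/24$. We claim that if $v\to0$, and $\kappa$ either is bounded or lies in this sector, then
\begin{equation}\label{eq:JI}
J(v)=I(\kappa)+o\bigl((1+|\kappa|)^{-1/2}\bigr).
\end{equation}

Fix a small $\zeta_0>0$ and write $\zeta=s^{1/3}\omega$. We take the contour that leaves $0$ along $\arg\omega=\pm49\pi/100$ until $|\zeta|=\zeta_0$, follows that circle to $\arg\omega=\pm\pi/3$, and then continues radially. On the two initial segments, the terms of order at least three in the exponent have real part at most $-c|\omega|^3$. When $\kappa$ lies in the sector, we also have $\Re(\kappa\omega^2)\le-c|\kappa||\omega|^2$. Rescale $\omega$ by $(1+|\kappa|)^{-1/2}$. Dominated convergence then shows that these segments contribute the right side of \eqref{eq:JI}.

On the rest of the contour $g_v(\zeta)=g(\zeta)+o(|\zeta|)$, where $g(\zeta)=\frac12\zeta^2-\zeta+1-e^{-\zeta}$. It suffices to show that there
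\begin{equation}\label{eq:valley}
\Re(e^{-i\beta}g(\zeta))\le-c|\zeta|\qquad\text{uniformly for }\beta\in[0,\pi/2],
\end{equation}
since this part then contributes $O(e^{-c'/|s|})$, whereas $|\kappa|\le|s|^{-1/3}$. On the arcs, \eqref{eq:valley} follows from $g(\zeta)=\zeta^3/6+O(\zeta^4)$. On the upper and lower rays, its left side is at most $2-|\zeta|/2$ and $2+|\zeta|-|\zeta|^2/4$ respectively. By compactness, it remains to see that the left side is strictly negative on the rays. We have
\[
\frac{2g(\zeta)}{\zeta^2}=1-2\int_0^1(1-r)e^{-r\zeta}\,dr=\zeta\int_0^1(1-r)^2e^{-r\zeta}\,dr.
\]
Let $0<\arg\zeta\le\pi/2$. The first integral has modulus less than $1/2$. Both integrals have negative imaginary part, because the sine transform of a strictly decreasing positive function is positive. Hence $2\arg\zeta<\arg g(\zeta)<3\arg\zeta$. So $\arg(e^{-i\beta}g)$ lies in $(\pi/2,\pi)$ on the upper ray and, by conjugation, in $(-\pi,-2\pi/3)$ on the lower ray. This proves \eqref{eq:JI}.

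\smallskip
\emph{Step 2: $u$ near the critical point.} Let $v_c\to0$ solve $V''(v_c)=1$. Put $X_c=X(v_c)$ and $u_c=V'(v_c)$, so that $X_c\to-1$. From now on we use the coordinate $x$ given by $\xi=e^{X_c+x}$, $|\Im x|\le\pi$. For small $x$ off the positive axis, the equation $X(v)=X_c+x$ has a holomorphic solution $v$ for which each of
\[
v_c-v,\qquad 1-V''(v),\qquad u_c-V'(v)
\]
equals $\bigl(1+o(1)+O(|x|^{1/2})\bigr)\sqrt{-2x}$.

If $|\arg(-x)|\le9\pi/16$ and $x$ is small, then $|\arg\kappa|\le11\pi/24$, because $9/32+1/6<11/24$. So there is a small fixed $\eta>0$ such that eventually $|J|\asymp(1+|\kappa|)^{-1/2}$ on the part $|x|\le4\eta$ of this sector. Indeed, otherwise a subsequence with $x\to0$ would violate \eqref{eq:JI}. In particular $Z$ has no zeros there. Let
\[
\Sigma=\{x:|\arg(-x)|\le11\pi/20,\ |x|\le3\eta\}.
\]
For nonzero $x\in\Sigma$, the function $\log|J|$ has bounded oscillation on a disk of radius $c|x|$ about $x$, so $\frac{d}{dx}\log J=O(1/|x|)$. Since $S'(v)=-V'(v)X'(v)$, equation \eqref{eq:J} gives
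\begin{equation}\label{eq:sector}
u=V'(v)+O(|s|/|x|)\qquad(x\in\Sigma).
\end{equation}
In particular $u-u_c=O(|x|^{1/2})$ for $x\in\Sigma$ with $|x|\ge|s|^{2/3}$.

Next let $x=s^{2/3}\lambda$ with $\lambda$ bounded, and take either solution $v$ near $v_c$. Then $\kappa^2=-2\lambda+o(1)$ and $(S(v)-S(v_c)+u_cx)/s=-\kappa^3/3+o(1)$. By \eqref{eq:J} and \eqref{eq:JI}, the function $e^{u_cx/s}Z$, divided by a factor independent of $\lambda$, converges locally uniformly to $\Ai(-2^{1/3}\lambda)$. So in bounded sets of $\lambda$ the poles of $u$ converge to the $\alpha_j$, one to each. Away from these points,
\begin{equation}\label{eq:inner}
s^{-1/3}(u-u_c)\to-\frac d{d\lambda}\log\Ai(-2^{1/3}\lambda)=\text{const}-\sum_j\left(\frac1{\lambda-\alpha_j}+\frac1{\alpha_j}\right).
\end{equation}

\smallskip
\emph{Step 3: $u$ away from the critical point.} The tree function $u_0(\xi)=\sum_{j\ge1}j^{j-1}\xi^j/j!$ satisfies $u_0=\xi e^{u_0}$ and continues analytically to the complement of $[1/e,\infty)$. It has modulus less than $1$ on $|\xi|\le1/e$, except at $1/e$. Let
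\[
\Omega(h)=\{x:\Re x\le h,\ |x|\ge\eta\}.
\]
We can fix $\eta'\in(0,\eta/10]$ and $\varepsilon>0$ such that eventually $|u_0|\le1-2\varepsilon$ on $\Omega(\eta')$. We claim that $|u-u_0|\le\varepsilon$ on $\Omega(\eta')$, so that $u$ has no poles there.

This inequality holds on $\Omega(h)$ for very negative $h$. By continuity, it suffices to show that if it holds on $\Omega(h)$ with $h\le\eta'$, then it holds there strictly. For $\eta\le|x|\le2\eta$ we have $x\in\Sigma$, and \eqref{eq:sector} gives $u-u_0=o(1)$. Now let $|x|>2\eta$. By \eqref{eq:Z},
\[
u(\xi)=\frac s{1-b}\sum_aat_a\xi^a\,\frac{Z(b^a\xi)}{Z(\xi)}.
\]
We have $|u|\le1$ on $\Omega(h)$. Integrating $u\,d\xi/\xi$ from $\xi=0$, with the Schwarz lemma near $0$, gives $|Z|\ge e^{-O(1/|s|)}$ there. So the terms with $a>a_0$ sum to $o(1)$. For $0\le r\le a_0$, the point $e^{-sr}\xi$ stays in $\Omega(h)$, because $\Re s>0$ and $a_0s\to0$. Hence for $a\le a_0$,
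\[
\frac{Z(b^a\xi)}{Z(\xi)}=\exp\int_0^au(e^{-sr}\xi)\,dr.
\]
This has modulus at most $e^a$, so the terms with $2\le a\le a_0$ also sum to $o(1)$. The term $a=1$ leaves
\[
|u-u_0|\le|u_0|(e^\varepsilon-1)+o(1)\le(1-2\varepsilon)(\varepsilon+\varepsilon^2)+o(1)<\varepsilon,
\]
with errors uniform in $h$ and $x$. The claim follows.

\smallskip
\emph{Step 4: the coefficient.} Cauchy's formula gives
\[
c_n:=e^{nX_c}[\xi^n]u=\frac1{2\pi i}\int(u-u_c)e^{-nx}\,dx,
\]
along an upward vertical segment of length $2\pi$ far to the left. Define $\vartheta\in(0,\pi/2)$ by $\cos\vartheta=\eta'/(4\eta)\le1/40$. We move the contour to a wedge made of two segments of length $2\eta$, leaving a vertex $x_0=o(1)$ in the directions $\pm\vartheta$ and continued vertically to $\Im x=\pm\pi$. By Step 3, the vertical parts contribute $O(e^{-cn})$. This is negligible, since each main term below has modulus $e^{o(n)}$. Put $\tau=ns^{2/3}$, so that $|\arg\tau|\le\pi/3$. There are three cases.

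If $\tau\to0$, take $x_0=-1/n$. No pole is crossed. Substitute $x=\lambda/n$. By \eqref{eq:sector}, dominated convergence and Hankel's formula,
\[
n^{3/2}c_n\to-\frac1{2\pi i}\int\sqrt{-2\lambda}\,e^{-\lambda}\,d\lambda=\frac1{\sqrt{2\pi}}.
\]

If $\tau$ has a finite nonzero limit $\tau_*$, take $x_0=0$. Again no pole is crossed. Substitute $x=s^{2/3}\lambda$, use \eqref{eq:sector} for domination, and integrate the limit \eqref{eq:inner} term by term. This gives $c_n/s\to\psi(\tau_*)$, which is nonzero by Lemma~\ref{lem:airy}.

If $|\tau|\to\infty$, take $x_0=s^{2/3}(\alpha_1+\alpha_2)/2$. The points swept out that lie in neither $\Sigma$ nor $\Omega(\eta')$ satisfy $x=O(|s|^{2/3})$. So exactly one pole is crossed, at $x_1=s^{2/3}(\alpha_1+o(1))$, and its residue is $-s$. On the wedge, $u-u_c=O(|s|^{1/3}+|x-x_0|^{1/2})$ by \eqref{eq:sector} and \eqref{eq:inner}. Since $n\Re(x_0-x_1)\to\infty$,
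\[
c_n=se^{-nx_1}+O(|se^{-nx_0}|)=(1+o(1))\,se^{-nx_1}.
\]
In all three cases $c_n$ is eventually nonzero, as required.
\end{proof}

The two theorems now follow. In both proofs we use that $m-e_G(\pi)$ is half the sum, over the blocks $B$ of $\pi$, of the number of edges leaving $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Proposition~\ref{prop:mean}, and apply Proposition~\ref{prop:fluct} with $r=(16/\delta)^2$, $\rho=1$ and $N=n$. Note that $r^{a-1}\ge(16/\delta)^a$ for $a\ge2$, and that $|y|\le1$ implies $|b|\le1$. By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:pair}, with probability $1-O(n^{-4})$ we have $T_G(y)\ne0$ for all $|y|\le1$. Then $G$ is connected and its nontrivial roots satisfy $|q|<1$.

By the Chernoff bound, with probability $1-O(n^{-4})$ at least $\frac p2|B|(n-|B|)$ edges leave every vertex set $B$. If the largest block of $\pi$ has size $n-j$, this gives $m-e_G(\pi)\ge dj/4$. For $|q|\le n^{-8/d}$, equations \eqref{eq:mobius} and \eqref{eq:count} then give
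\[
|\Rel(G;q)-1|\le\sum_{j\ge1}(2/n)^j<1.
\]
So every root has $|q|>n^{-8/d}\ge1-8\log n/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The real polynomial $T_G$ has no zeros in $[0,\infty)$, and by Theorem~\ref{thm:main} we may assume that it has none in $[-1,0]$. Its number of real zeros, counted with multiplicity, has the parity of its degree, which is the corank. Write $|y|=n^{2\theta/d}$ and fix $\varepsilon\in(0,1/10)$. It suffices to show that, with probability tending to $1$, the polynomial $C_G$ has at most one zero $y<-1$ counted with multiplicity, and that such a zero has $|\theta-1|<\varepsilon$.

Split the sum \eqref{eq:mobius} as $C_G=Y_1+Y_2$, where $Y_2$ collects the partitions having a block larger than $3n/4$. By the Chernoff bound, we may assume that $m=(1+o(1))dn/2$ and that $(1+o(1))p|B|(n-|B|)$ edges leave each set $B$, uniformly in $B$. Suppose that $\theta\ge0$ and that the largest block of $\pi$ has size $n-j$. Then
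\[
|y|^{e_G(\pi)-m}\le n^{-(1+o(1))\theta j\max\{1,\,2(n-j)/n\}}.
\]
Combining this with \eqref{eq:count}, we obtain uniformly in complex $y$ that
\begin{align}
C_G&=(1+o(1))y^m&&\text{for }\theta\ge1+\varepsilon,\label{eq:far}\\
Y_2&=(1+o(1))y^m&&\text{for }\theta\ge3/4,\label{eq:giant}\\
|Y_2|&\le n^{(1+3\theta+o(1))n/4}&&\text{for }0\le\theta\le1.\label{eq:near}
\end{align}

We claim that, with probability tending to $1$,
\begin{equation}\label{eq:Y1}
\log|Y_1|=n\log n+O(n)\qquad\text{for }|y+1|\le1/4,\ \theta\le6/5.
\end{equation}
Let $N=n/4$ and $\rho=n^{5/(2d)}$, which corresponds to $\theta=5/4$. Then $\gamma=n^{(5+o(1))/n}$, so Proposition~\ref{prop:fluct} applies with $r=(16/\delta)^2$. On the region $\mathcal R=\{|y+1|\le1/2,\ |y|\le\rho\}$ we have $|b|\le b_0<1$ for a constant $b_0$. Propositions~\ref{prop:decomp}, \ref{prop:mean} and \ref{prop:fluct} and Lemma~\ref{lem:pair} show that, with probability tending to $1$,
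\[
\log|\Pi_NC_G|=n\log n+O(n)\qquad\text{on }\mathcal R.
\]
Let $Y'$ be the part of $Y_1$ coming from partitions with a block larger than $n/4$. The rest of $Y_1$ is fixed by $\Pi_N$, so
\[
Y_1-\Pi_NC_G=(1-\Pi_N)Y'-\Pi_NY_2.
\]
We bound both terms in $L^2$ for fixed $y\in\mathcal R$.

We have $\|y^{e_G(\pi)}\|_2\le\gamma^{e(\pi)/2}$. Therefore
\[
\|Y'\|_2\le n!\sum\prod_i\frac{n^{(5/4+o(1))a_i^2/n}}{a_i!},
\]
where the sum is over the compositions $(a_i)$ of $n$ with largest part in $(n/4,3n/4]$. The factor for a part $a$ is at most $e^{O(a)}$ if $a\le n/\log n$, and at most $n^{-a/20}$ otherwise. Hence $\|Y'\|_2\le n^{n-n/80}e^{O(n)}$.

In \eqref{eq:expand}, the variable $(d(y-1))^{n-|\sigma|}w(\sigma)$ is an orthogonal projection of $y^{e_G(\sigma)}$, so its norm is at most $n^{O(n)}$. If $\pi$ has a block larger than $3n/4$ and $\sigma$ has none larger than $n/4$, then $e(\pi)-e(\sigma)\ge n^2/8$. Hence $\|\Pi_NY_2\|_2\le n^{O(n)}b_0^{n^2/8}$.

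Integrate the squares of these bounds over $\mathcal R$ and apply Markov's inequality. The mean value inequality on disks of radius $1/n$ then shows that, with probability tending to $1$, we have $|Y_1-\Pi_NC_G|\le n^{n-n/100}$ throughout the region in \eqref{eq:Y1}. This proves \eqref{eq:Y1}.

Now let $y<-1$ be a zero of $C_G$. By \eqref{eq:far}, it has $\theta<1+\varepsilon$. By \eqref{eq:near} and \eqref{eq:Y1}, it has $\theta>1-\varepsilon$. About each real $y<-1$ with $|\theta-1|\le\varepsilon$, there is a disk of radius $c\log n/n$ on which both \eqref{eq:giant} and \eqref{eq:Y1} hold. The gradient estimate for harmonic functions gives
\[
\frac d{dy}\log\frac{Y_2}{Y_1}=\frac my+O\left(\frac{n^2}{\log n}\right)\ne0.
\]
So the real function $Y_2/Y_1$ has nonvanishing derivative on this interval. It takes the value $-1$ at most once, and the resulting zero of $C_G$ is simple.
\end{proof}

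We remark that Proposition~\ref{prop:known}(1) was used only when $b$ stays away from $1$. Since $|b-1|\le2p$ for $|y|\le1$, Theorem~\ref{thm:main} does not depend on that result when $p$ is below a sufficiently small absolute constant.

\section{Future Directions}\label{sec:future}

We expect the upper bound in Theorem~\ref{thm:main} to hold from the moment the random graph process becomes connected. Our proof does not reach that far. It uses about $\log n$ copies of the fluctuation polynomial and pays for every pair of them, which is the source of the hypothesis $np\ge C\log^2n$. Near the connectivity threshold, vertices of atypical degree would also need separate treatment.

It would also be valuable to have a deterministic version. Proposition~\ref{prop:mean} does not involve the graph, so every graph whose fluctuation polynomial is zero-free on a large enough polydisk satisfies the Brown--Colbourn bound. Does this include all regular graphs with a sufficiently large normalized spectral gap? Finally, we do not know whether Theorem~\ref{thm:real} persists for sparse graphs, or whether $T_G$ is irreducible over the rationals for almost every $G$.

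\end{document}
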